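\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\tmax}{T_{\max}}
\newcommand{\tave}{T_{\mathrm{ave}}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\title[Rate and Random Access Efficiency in DNA Storage]{The Trade-off Between Rate and\\ Random Access Efficiency in DNA Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
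\maketitle

\begin{abstract}
In the random access coverage depth problem, $k$ strands' worth of data is encoded into $n$ strands, which are read uniformly at random until a requested piece of the data can be decoded. Coding can bring the expected number of reads below $k$. We study how much can be gained at a given rate $R=k/n$. We allow arbitrary codes, linear or not, in which a strand holds any number of symbols and the user requests one information symbol.

We solve this problem exactly at high rate. For $1\le r\le n/5$, the minimum expectation over all codes with $n$ strands and rate at least $(n-1)/(n-1+r)$ is $n-r+r(r-1)/(2(n-1))$, and it is attained by an explicit array code. We extend the construction to every rate, obtaining expectation $(C(R)+o(1))k$ for an explicit function $C$. We prove that $C(R)k$ is a lower bound for all codes when $R\ge5/6$, for all codes under successive decoding at every rate, and for all scalar linear codes under optimal decoding at every rate. For instance, every linear code of rate $1/2$ needs more than $0.895k$ reads.
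\end{abstract}

\section{Introduction}

A DNA storage system has two main costs. Writing is paid for by the synthesized strand, so its cost is governed by the rate of the code. Reading is paid for by the sequenced strand. Since the sequencer samples the pool at random, this cost is governed by the number of reads that the decoder has to wait for. The code designer needs to know how one cost can be exchanged for the other.

When the whole message is wanted, MDS codes are optimal~\cite{cover}. The \emph{random access} version, in which only one piece of the message is wanted, was introduced by Bar-Lev, Sabary, Gabrys and Yaakobi~\cite{cover}. Our starting point is the work of Gruica, Bar-Lev, Ravagnani and Yaakobi~\cite{GBRY}. They showed that many classical codes need exactly $k$ reads in expectation, just like uncoded storage, and that perturbing these codes helps. They asked for the optimal expectation $T_q(n,k)$ of a linear code of length $n$ and dimension $k$, and for the gap between constructions and lower bounds to be closed.

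Most of the later progress concerns codes of unrestricted length. Boruchovsky et al.~\cite{first} solved the case $k=2$ and reached $\pi^2k/12$ asymptotically. Hofmeister, Bitar and Yaakobi~\cite{HBY} reached about $0.7869k$ with LT codes, and proved the asymptotic lower bound $\pi k/4$ for binary fully symmetric codes under peeling. Bar-Lev, Elishco and Gabrys~\cite{BEG} extended that bound to optimal decoding of symmetric ensembles with bounded column weights. Less is known at a prescribed rate. At rate $1/2$, a construction of~\cite{cover} achieves about $0.9456k$~\cite{geometry}, while the lower bound of~\cite{cover} is about $0.6137k$. Wang and Yaakobi~\cite{WY} improved the lower bound and settled the case $n=k+1$. All of these works treat a strand as a single field element and use linear codes.

In this paper we let a strand consist of several symbols, one of which may be requested, and we allow any encoding map. This model contains the previous one, and its optimum can be computed exactly in a range of rates. The paper is organized as follows. Section~\ref{sec:def} defines the problem and states the results, and Section~\ref{sec:formulas} collects two formulas. In Section~\ref{sec:layered} we construct \emph{layered codes} of every rate. Section~\ref{sec:all} contains our main result, that at high rate no code of any kind is better. In Section~\ref{sec:every} we prove the matching lower bound at every rate for two large classes, one of which consists of all the linear codes considered in~\cite{GBRY}. Section~\ref{sec:conclusion} lists what remains open.

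\section{Problem Statement}\label{sec:def}

We write $[n]=\{1,\dots,n\}$, $\N=\{0,1,\dots\}$ and $x_+=\max(x,0)$. The $n$-th harmonic number is $H_n$, and $\ff{x}{d}=x(x-1)\cdots(x-d+1)$. We abbreviate $A\cup\{b\}$ and $A\setminus\{b\}$ by $A+b$ and $A-b$.

A \textbf{code} is an injective map $\Sigma^K\to(\Sigma^\ell)^n$, where $\Sigma$ is a finite alphabet with at least two letters. It sends $K$ information symbols $X_1,\dots,X_K$ to $n$ strands $Y_1,\dots,Y_n$ of $\ell$ symbols each. The data fills $k=K/\ell$ strands, and the \textbf{rate} is $R=k/n$. For $A\subseteq[n]$, let
\[
S(A)=\{j\in[K] : X_j \text{ is a function of } Y_A\},\qquad Y_A=(Y_b)_{b\in A}.
\]
Thus, as in~\cite{cover,GBRY}, a recovery set has to work for every message. The code is \textbf{scalar linear} if $\ell=1$, $\Sigma=\F_q$, and the map is given by a matrix $G\in\F_q^{k\times n}$.

\begin{prob}\label{prob}
Strands are drawn independently and uniformly at random. Let $\tau_j$ be the number of draws until the set $A$ of drawn strands satisfies $j\in S(A)$. Given the rate, minimize
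\[
\tmax=\max_{j\in[K]}\E[\tau_j]\qquad\text{or}\qquad \tave=\frac1K\sum_{j\in[K]}\E[\tau_j].
\]
\end{prob}

For scalar linear codes this is~\cite[Problem 1]{GBRY}. The next example shows how longer strands can be used.

\begin{example}\label{ex:intro}
Let $n=4$, and take twelve symbols $X_{ab}\in\F_4$, indexed by the ordered pairs of distinct elements of $[4]$. Strand $b$ stores the three symbols whose first index is $b$. It also stores two parities of the three symbols whose second index is $b$, chosen so that any two erasures among them can be corrected. Then $\ell=5$ and $k=12/5$. Any two strands recover $X_{ab}$, provided that one of them is $a$ or $b$, and any three strands recover everything. Hence
\[
\tmax=1+\tfrac43\cdot\tfrac34+2\cdot\tfrac16=\tfrac73<k.
\]
\end{example}

Our main result says that codes of this shape are optimal at high rate.

\begin{theorem}\label{thm:exact}
Let $n$ and $r$ be integers with $1\le r\le n/5$. Over all alphabets, all strand lengths, and all codes with $n$ strands and rate at least $(n-1)/(n-1+r)$, the minimum of $\tmax$ and the minimum of $\tave$ are both equal to
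\[
n-r+\frac{r(r-1)}{2(n-1)}.
\]
\end{theorem}

To treat all rates we need one more decoder and one function.

\begin{definition}\label{def:suc}
The \textbf{successive decoder} recovers from $A$ the set $D(A)$, where $D(\emptyset)=\emptyset$ and
\[
D(A)=\bigcup_{b\in A}\{j : X_j\text{ is a function of } Y_b \text{ and } X_{D(A-b)}\}.
\]
\end{definition}

In words, a strand is combined with the symbols that can be decoded without it. The set $D(A)$ increases with $A$ and is contained in $S(A)$. For a scalar linear code it contains the output of the peeling decoder, which uses each strand once. Expectations \emph{under successive decoding} are defined with $D$ in place of $S$.

\begin{notation}
For $0<\theta\le1$ and $0<R<1$, let
\[
\mL(\theta)=1+\theta-\sum_{d\ge1}\frac{(1-\theta d)_+^{d+1}}{d(d+1)},\qquad
C(R)=\frac1R\max_{0<\theta\le1}\Big(\mL(\theta)-\frac{\theta}{R}\Big).
\]
\end{notation}

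\begin{theorem}\label{thm:curve}
Let $0<R<1$.
\begin{itemize}
\item[(i)] There is a sequence of explicit codes whose rates tend to $R$ and for which $\tmax\le(C(R)+o(1))k$, even under successive decoding.
\item[(ii)] A code of rate $R$ and any length satisfies $\tave\ge C(R)k$ in each of the following cases:
\begin{itemize}
\item[(a)] $R\ge5/6$;
\item[(b)] the code is scalar linear;
\item[(c)] successive decoding is used.
\end{itemize}
\end{itemize}
\end{theorem}

Thus $C(R)$ is the exact asymptotic trade-off for $R\ge5/6$, and it is the exact trade-off under successive decoding at every rate. For $R\ge2/3$ the maximum is attained at $\theta=2-1/R$, and
\begin{equation}\label{eq:high}
C(R)=1-\frac{\varepsilon^2(1-\varepsilon)}{2},\qquad \varepsilon=\frac1R-1 .
\end{equation}
Some values are $C(5/6)=0.984$, $C(2/3)=0.9375$ and $C(1/2)=0.8952\ldots$

\begin{remark}
Case (b) says that $T_q(n,k)\ge C(k/n)k$ for all $q$ and all $n>k$. For $k=100$ and $n=105$ this gives $99.88$, where the bound of~\cite[Table IV]{WY} is $89.79$. The lower bounds include the case $\ell=1$, in which a whole information strand is requested. The constructions have $\ell>1$, and we do not claim that the bounds are attained when $\ell=1$.
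\end{remark}

\section{Formulas for the Expectation and for the Curve}\label{sec:formulas}

We describe the reading process in two ways. First, order the strands uniformly at random, and let $A_e$ consist of the first $n-e$ of them, so that $e$ strands are missing. Second, give the strands independent uniform labels $u_b\in(0,1)$, and let $A(p)=\{b:u_b\le p\}$. The following is a restatement of~\cite[Lemma 1]{GBRY}.

\begin{lemma}\label{lem:exp}
For every code and every $j$ we have
\[
\frac{\E[\tau_j]}{n}=\sum_{e=1}^n\frac{\Pr[j\notin S(A_e)]}{e}=\int_0^1\frac{\Pr[j\notin S(A(p))]}{1-p}\,dp .
\]
The same holds under successive decoding if $j\in D([n])$.
\end{lemma}
\begin{proof}
When $e$ strands are missing, a new one appears after $n/e$ draws in expectation, independently of the order of appearance. The second equality follows from $\binom ne\int_0^1p^{n-e}(1-p)^{e-1}dp=1/e$.
\end{proof}

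\begin{remark}\label{rem:copies}
Storing $m$ independent messages with $m$ copies of a code changes neither $R$, nor $\ell$, nor the integral in Lemma~\ref{lem:exp}. Hence it preserves $\tmax/k$ and $\tave/k$.
\end{remark}

\begin{lemma}\label{lem:curve}
For $d\ge1$ let $\varphi(d,p)=(1-p)^{d-1}+\theta\sum_{i=1}^{d-1}i(1-p)^{i-1}$. For $0<p<1$ this is minimized at $d=\lceil p/\theta\rceil$, and
\[
\mL(\theta)=\theta+\int_0^1\min_{d\ge1}\varphi(d,p)\,dp .
\]
Moreover, $C(R)=t(\theta)/R$, where $\theta$ and $t(\theta)$ are given by
\begin{equation}\label{eq:param}
\frac1R=1+\sum_{d\ge1}(1-\theta d)_+^d,\qquad t(\theta)=\int_0^1(1-p)^{\lceil p/\theta\rceil-1}dp .
\end{equation}
\end{lemma}
\begin{proof}
We have $\varphi(1,p)=1$ and $\varphi(d+1,p)-\varphi(d,p)=(\theta d-p)(1-p)^{d-1}$. This identifies the minimizer, and shows that the minimum equals $1-\sum_d(p-\theta d)_+(1-p)^{d-1}$. Integrating gives the formula for $\mL$.

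The derivative $\mL'(\theta)=1+\sum_{d\ge1}(1-\theta d)_+^d$ decreases continuously from $\infty$ to $1$. Hence the maximum defining $C(R)$ is attained where $\mL'(\theta)=1/R$. Finally, integrating $\varphi(\lceil p/\theta\rceil,p)$ term by term gives $\mL(\theta)=t(\theta)+\theta\mL'(\theta)$.
\end{proof}

\begin{remark}
As $\theta\to0$, both $\sqrt\theta\,\mL'(\theta)$ and $t(\theta)/\sqrt\theta$ tend to $\int_0^\infty e^{-x^2}dx$. So $C(R)\to\pi/4$ as $R\to0$, and the curve ends at the constant of~\cite{HBY,BEG}.
\end{remark}

\section{Layered Codes}\label{sec:layered}

In this section we generalize Example~\ref{ex:intro}. Each symbol is assigned to an ordered list of strands. The first strand stores it uncoded. The later ones store it in compressed form, and become usable once enough of the other symbols are known. MDS layers with different thresholds go back to priority encoding transmission~\cite{PET}, and indexing symbols by sets of nodes is familiar from layered regenerating codes~\cite{layered}.

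\begin{definition}
Let $M\le n$ and $n=r_0>r_1>\dots>r_{M-1}\ge1$. Put $N=\ff{(n-1)}{M-1}$, and let $q\ge N$ be a prime power. The \textbf{layered code} has $K=nN$ symbols in $\F_q$, indexed by the tuples $(a_1,\dots,a_M)$ of distinct elements of $[n]$. For each $0\le d<M$, strand $b$ stores the product of the vector of the $N$ symbols with $a_{d+1}=b$ and a Vandermonde matrix with $N$ distinct nodes and
\[
\ell_d=\ff{r_d}{d}\cdot\ff{(n-1-d)}{M-1-d}
\]
rows. Thus $\ell=\sum_d\ell_d$.
\end{definition}

\begin{proposition}\label{prop:layered}
Let $d(e)=|\{d:r_d\ge e\}|$. Even under successive decoding, the layered code satisfies
\[
\frac1R=\sum_{d=0}^{M-1}\frac{\ff{r_d}{d}}{\ff{(n-1)}{d}},\qquad
\tmax\le\sum_{e=1}^n\frac ne\cdot\frac{\ff{e}{d(e)}}{\ff{n}{d(e)}} .
\]
\end{proposition}
\begin{proof}
The rate is given by $1/R=\ell/N$. We show by induction on $d$ that if $A$ misses $e\le r_d$ strands, then $D(A)$ contains every symbol for which one of $a_1,\dots,a_{d+1}$ lies in $A$. For $d=0$ this holds because $\ell_0=N$.

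Let $d\ge1$ and $b\in A$. The set $A-b$ misses $e+1\le r_{d-1}$ strands. By induction, a symbol with $a_{d+1}=b$ lies in $D(A-b)$ unless $a_1,\dots,a_d$ are all missing from $A$. There are $\ff ed\,\ff{(n-1-d)}{M-1-d}\le\ell_d$ such exceptions. Any $\ell_d$ columns of the Vandermonde matrix are independent, so strand $b$ determines the exceptions. This completes the induction.

Hence a fixed symbol is undecoded from $A_e$ with probability at most $\ff{e}{d(e)}/\ff{n}{d(e)}$, and Lemma~\ref{lem:exp} applies.
\end{proof}

For $M=2$ and $r_1=r$ we obtain $\ell=n-1+r$ and
\begin{equation}\label{eq:two}
R=\frac{n-1}{n-1+r},\qquad \tmax\le n-r+\sum_{e=1}^r\frac{e-1}{n-1}=n-r+\frac{r(r-1)}{2(n-1)} .
\end{equation}
By Remark~\ref{rem:copies}, the same ratio $\tmax/k$ is available for arbitrarily large pools without lengthening the strands.

\begin{proof}[Proof of Theorem~\ref{thm:curve}(i)]
Let $\theta$ be as in~\eqref{eq:param}, and take $M=\lceil1/\theta\rceil$ and $r_d=\lfloor n(1-\theta d)\rfloor$. These parameters are admissible for large $n$, and the rate tends to $R$. With $p=1-e/n$ we have $d(e)=\lfloor p/\theta\rfloor+1\le M$. The $e$-th term of the bound in Proposition~\ref{prop:layered} is therefore $(1-p)^{\lfloor p/\theta\rfloor}+o(1)$, uniformly in $e$. So $\tmax/n\le t(\theta)+o(1)$, and Lemma~\ref{lem:curve} concludes the proof.
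\end{proof}

\section{Optimality Among All Codes at High Rate}\label{sec:all}

In this section we prove the following inequality, which makes no assumption on the code.

\begin{theorem}\label{thm:all}
Let $1\le r\le n/5$ be an integer. Every code with $n$ strands and rate $R$ satisfies
\[
\tave\ge n-\frac{r(r-1)}{2(n-1)}-(n-r)\Big(\frac1R-1\Big).
\]
\end{theorem}

We first explain the idea. If many symbols are recovered early, then many undecoded symbols must be just one strand away from recovery. If a symbol is one strand away in two different ways, then those two strands overlap, and overlaps use up redundancy. The difficulty is that undecoded symbols are dependent given the reads, so one overlap may serve many of them. We handle this by distributing the information in each missing strand among the symbols that it would complete, and following these weights over time.

\subsection{Entropy inequalities}

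Let the symbols be independent and uniform. Entropy $\Ent$ and mutual information $\Inf$ are taken to base $|\Sigma|$, and expectations are over the random order of the strands.

\begin{notation}
For $b\notin A$ let $\Delta_b(A)=S(A+b)\setminus S(A)$. Let $Z_e=[K]\setminus S(A_e)$ and $y_e=\E|Z_e|$. Define
\begin{align*}
L_e&=\E\sum_{b\notin A_e}\Ent(X_{\Delta_b(A_e)}\mid Y_{A_e}) &&(1\le e\le n),\\
Q_e&=\E\sum_{b\notin A_e}\Inf(Y_a;Y_b\mid Y_{A_{e+1}}) &&(1\le e\le n-1),
\end{align*}
where $a$ is the element of $A_e\setminus A_{e+1}$.
\end{notation}

We have $y_n=K$, $y_0=0$ and $K\tave/n=\sum_{e=1}^ny_e/e$. The first part of the next lemma is a chain-rule identity of the same kind as~\cite[Theorem 1]{GBRY} and the area theorem~\cite{area}.

\begin{lemma}\label{lem:entropy}
We have $\sum_{e=1}^{n-1}Q_e\le n\ell-K$. Moreover, for $1\le e\le n$,
\begin{equation}\label{eq:cover}
K\le y_{e-1}+\frac{n-e+1}{e}L_e+\sum_{f=e}^{n-1}\frac{n-f}{f}Q_f .
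\end{equation}
\end{lemma}
\begin{proof}
Let $\delta_e$ be the expectation of $\Ent(Y_b\mid Y_{A_e})$ for a uniform $b\notin A_e$. Then $Q_e=e(\delta_{e+1}-\delta_e)$ and $\sum_{e=1}^n\delta_e=K$. Hence $\sum_eQ_e=n\delta_n-K\le n\ell-K$.

Fix $A$ and let $S=S(A)$. By the chain rule, and since conditioning reduces entropy,
\begin{align*}
\Ent(Y_A)-|S|=\Ent(Y_A\mid X_S)&\ge\sum_{b\in A}\Ent(Y_b\mid Y_{A-b},X_S)\\
&=\sum_{b\in A}\big(\Ent(Y_b\mid Y_{A-b})-\Ent(X_{\Delta_b(A-b)}\mid Y_{A-b})\big).
\end{align*}
We take $A=A_{e-1}$, which has $n-e+1$ elements, and average. This gives
\[
K-y_{e-1}\le\sum_{f=e}^n(\delta_f-\delta_e)+\frac{n-e+1}{e}L_e .
\]
The sum equals $\sum_{f=e}^{n-1}(n-f)(\delta_{f+1}-\delta_f)$, which proves~\eqref{eq:cover}.
\end{proof}

We use a theorem of Edmonds~\cite{edmonds}. Let $F$ be a nondecreasing submodular function on the subsets of a finite set $E$, with $F(\emptyset)=0$. Let $P(F)$ be the set of vectors $x\ge0$ with $x(T)\le F(T)$ for all $T\subseteq E$, where $x(T)=\sum_{j\in T}x_j$. Then, for any $\omega\ge0$, every maximal vector $x\in P(F)$ with $x\le\omega$ satisfies
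\[
x(E)=\min_{T\subseteq E}\big(F(T)+\omega(E\setminus T)\big).
\]
In particular, every vector of $P(F)$ lies below a \emph{base}, that is, a vector of $P(F)$ with sum $F(E)$.

Let $h^e_j$ be the number of strands $b\notin A_e$ with $j\in\Delta_b(A_e)$.

\begin{lemma}\label{lem:weights}
There are real numbers $m_j^e$, for $j\in[K]$ and $1\le e\le n$, that depend only on the first $n-e$ entries of the order, such that $0\le m_j^e\le h_j^e$ and $\E\sum_jm^e_j=L_e$. Moreover, for $e\ge2$,
\begin{equation}\label{eq:keep}
\E\sum_j\min(m_j^e,m_j^{e-1})\ge\frac{e-1}{e}L_e-Q_{e-1}.
\end{equation}
\end{lemma}
\begin{proof}
Put $F_e(T)=\Ent(X_T\mid Y_{A_e})$. For each $b\notin A_e$ we choose a base $\omega_b^e$ of the restriction of $F_e$ to $\Delta_b(A_e)$, extend it by zeros, and set $m^e=\sum_{b\notin A_e}\omega^e_b$. The entries of a base are at most $1$, so the first two properties hold for any choice.

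We choose the bases $\omega_b^n$ arbitrarily and proceed downwards. Let $A_{e-1}=A_e+a$, let $b\notin A_{e-1}$, and write $\Delta=\Delta_b(A_e)$. For $T\subseteq\Delta$, the vector $X_T$ is a function of $Y_{A_e+b}$. Therefore
\[
\omega_b^e(T)-F_{e-1}(T)\le F_e(T)-F_{e-1}(T)=\Inf(X_T;Y_a\mid Y_{A_e})\le\Inf(Y_b;Y_a\mid Y_{A_e}).
\]
By Edmonds' theorem, there is $x_b\le\omega_b^e$ in $P(F_{e-1})$ with
\[
x_b(\Delta)\ge F_e(\Delta)-\Inf(Y_a;Y_b\mid Y_{A_e}).
\]
This vector vanishes on $S(A_{e-1})$, so it is supported on $\Delta_b(A_{e-1})$. We let $\omega_b^{e-1}$ be a base above it. Then $\sum_bx_b$ lies below both $m^e$ and $m^{e-1}$. Summing over $b\notin A_{e-1}$ and averaging gives~\eqref{eq:keep}.
\end{proof}

\subsection{A potential function}

The next proposition turns the two lemmas into a bound. The number $U_e(m)$ represents the remaining cost of an undecoded symbol of weight $m$ when $e$ strands are missing.

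\begin{proposition}\label{prop:cert}
Let $\theta\ge0$ and $0=\pi_0\le\pi_1\le\dots\le\pi_n$, and put $\kappa_e=\theta-\frac{n-e}{e}\pi_e$ for $1\le e\le n$. Suppose that $U_0,\dots,U_n:\N\to\mathbb R$ satisfy, for $1\le e\le n$,
\begin{itemize}
\item[(C1)] $eU_e(m)\le1+(e-m)U_{e-1}(m)$ for $0\le m\le e$;
\item[(C2)] $U_{e-1}(m)\le\theta+\pi_e$ for all $m$;
\item[(C3)] $0\le U_e(m)-U_e(m+1)\le\kappa_e$ for all $m$.
\end{itemize}
Then every code with $n$ strands satisfies $\tave/n+\theta/R\ge U_n(0)$.
\end{proposition}
\begin{proof}
Extend each $U_e$ to $[0,\infty)$ by linear interpolation. For an integer $h\le e$ and a real $m\in[0,h]$ we have
\begin{equation}\label{eq:one}
U_e(m)\le\frac1e+\frac{e-h}{e}U_{e-1}(m)+\frac{h-m}{e}(\theta+\pi_e).
\end{equation}
Indeed, for integer $m$ this follows from (C1) and (C2), and both sides are affine between consecutive integers.

Let $\Phi_e=\E\sum_{j\in Z_e}U_e(m_j^e)$. Given the first $n-e$ strands, a symbol $j\in Z_e$ remains in $Z_{e-1}$ with probability $1-h_j^e/e$. We apply~\eqref{eq:one} with $m=m^e_j$ and $h=h^e_j$, sum over $j\in Z_e$, and average:
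\begin{equation}\label{eq:step1}
\Phi_e\le\frac{y_e}{e}+(\theta+\pi_e)\Big(y_e-y_{e-1}-\frac{L_e}{e}\Big)+\E\sum_{j\in Z_{e-1}}U_{e-1}(m_j^e).
\end{equation}
For $e=1$ the last sum is empty. For $e\ge2$, condition (C3) gives
\[
U_{e-1}(m)\le U_{e-1}(m')+\kappa_{e-1}\big(m'-\min(m,m')\big)
\]
for all $m,m'\ge0$. Since $m^{e-1}$ vanishes outside $Z_{e-1}$, inequality~\eqref{eq:keep} yields
\begin{equation}\label{eq:step2}
\E\sum_{j\in Z_{e-1}}U_{e-1}(m_j^e)\le\Phi_{e-1}+\kappa_{e-1}\Big(L_{e-1}-\frac{e-1}{e}L_e+Q_{e-1}\Big).
\end{equation}
Also, $KU_n(0)\le\Phi_n+\kappa_nL_n$ by (C3).

We add these inequalities, and put $\gamma_e=\pi_e-\pi_{e-1}\ge0$. The total coefficient of $L_e$ is
\[
\kappa_e-\frac{e-1}{e}\kappa_{e-1}-\frac{\theta+\pi_e}{e}=-\frac{n-e+1}{e}\gamma_e ,
\]
where the middle term is absent for $e=1$. Writing $\pi_e=\sum_{f\le e}\gamma_f$ in the remaining terms, we obtain
\begin{multline*}
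KU_n(0)\le\sum_{e=1}^n\frac{y_e}{e}+\theta\Big(K+\sum_{e=1}^{n-1}Q_e\Big)\\
+\sum_{e=1}^n\gamma_e\Big(K-y_{e-1}-\frac{n-e+1}{e}L_e-\sum_{f=e}^{n-1}\frac{n-f}{f}Q_f\Big).
\end{multline*}
By Lemma~\ref{lem:entropy}, the second term is at most $\theta n\ell$ and the third is at most $0$. Dividing by $K$ concludes the proof.
\end{proof}

It remains to exhibit the functions $U_e$. The verification is elementary and is given in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:cert}
Let $1\le r\le n/5$ and $\theta=1-r/n$. The hypotheses of Proposition~\ref{prop:cert} can be satisfied with
\[
U_n(0)=1+\theta-\frac{r(r-1)}{2n(n-1)} .
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:all}, \ref{thm:exact} and~\ref{thm:curve}(ii)(a)]
Theorem~\ref{thm:all} follows from Proposition~\ref{prop:cert} and Lemma~\ref{lem:cert}. If $1/R-1\le r/(n-1)$, it gives
\[
\tave\ge n-\frac{r(r-1)}{2(n-1)}-\frac{(n-r)r}{n-1}=n-r+\frac{r(r-1)}{2(n-1)} .
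\]
Together with~\eqref{eq:two}, this proves Theorem~\ref{thm:exact}.

Now let $0<\varepsilon=1/R-1\le1/5$. Apply Theorem~\ref{thm:all} to $m$ copies of the code, with $r=\lfloor\varepsilon mn\rfloor$, and let $m\to\infty$. By Remark~\ref{rem:copies} we get $\tave/n\ge1-\varepsilon+\varepsilon^2/2$. Multiplying by $n/k=1+\varepsilon$ gives the value in~\eqref{eq:high}.
\end{proof}

\section{Lower Bounds at Every Rate}\label{sec:every}

In this section we prove cases (b) and (c) of Theorem~\ref{thm:curve}(ii). By the definition of $C$, it suffices to show that
\begin{equation}\label{eq:goal}
\frac{\tave}{n}+\frac{\theta}{R}\ge\mL(\theta)\qquad\text{for all }0<\theta\le1 .
\end{equation}

\subsection{Scalar linear codes}

Let $G\in\F_q^{k\times n}$ have rank $k$. Let $F(p)$ be the expected rank of the columns indexed by $A(p)$, and put
\[
z(p)=\frac{F(p)-pF'(p)}{k},\qquad y(p)=\frac1k\sum_{j=1}^k\Pr[j\notin S(A(p))].
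\]
Since $F$ is a polynomial with $F(0)=0$, and $kz(p)/p^2$ is the derivative of $-F(p)/p$, we have
\begin{equation}\label{eq:area}
\int_0^1\frac{z(p)}{p^2}\,dp=\frac{F'(0)-F(1)}{k}\le\frac1R-1 .
\end{equation}

The next lemma compares $G$ with $d$-fold repetition. The second-derivative formula in its proof is the one used by Dughmi, Roughgarden and Yan~\cite{DRY} to show that expected matroid rank is concave under Poisson sampling. Unit vectors were appended to the sampled columns also in~\cite{BEG}. The dependence on the rate comes from an additional integrality argument.

\begin{lemma}\label{lem:rank}
For every $d\in\N$ and $0<p<1$ we have
\begin{equation}\label{eq:rank}
z(p)+\frac{dp}{1-p}\,y(p)\ge1-(1-p)^d .
\end{equation}
\end{lemma}
\begin{proof}
Consider the list consisting of the columns of $G$ and $d$ copies of each standard basis vector. Select each entry $v$ independently with probability $1-e^{-x_v}$, and let $V$ be the span of the selected entries. Conditioning on one entry at a time gives
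\[
\frac{\partial\,\E[\dim V]}{\partial x_v}=\Pr[v\notin V],\qquad
\frac{\partial^2\,\E[\dim V]}{\partial x_v\partial x_w}=-\Pr[v\notin V,\ v\in V+\langle w\rangle],
\]
including when $v=w$. On the entries outside $V$, the relation $v\in V+\langle w\rangle$ is an equivalence relation. For a class $P$, let $\nu_P$ be the number of added basis vectors in $P$ minus the number of columns of $G$ in $P$.

Let $\mu=-\ln(1-p)$. For $0\le s\le\mu$, let $f(s)=\E[\dim V]$ when $x_v=\mu-s$ on the columns of $G$ and $x_v=s$ on the added vectors. Then
\[
f'(s)=\E\sum_P\nu_P,\qquad f''(s)=-\E\sum_P\nu_P^2 .
\]
Every integer $\nu$ satisfies $-\nu^2\le\nu$, so $f''\le f'$. Hence $f'(s)\le e^sf'(0)$, and
\[
f(\mu)-f(0)\le(e^\mu-1)f'(0)=\frac{p}{1-p}f'(0).
\]
Now substitute $f(0)=F(p)$, $f(\mu)=k(1-(1-p)^d)$ and $f'(0)=dk\,y(p)-(1-p)F'(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}(ii)(b)]
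Fix $p$, let $d=\lceil p/\theta\rceil$, and put
\[
y^*=(1-p)^d,\qquad z^*=p^2\sum_{i=1}^{d-1}i(1-p)^{i-1}=1-(1-p)^{d-1}\big(1+(d-1)p\big).
\]
The pair $(y^*,z^*)$ satisfies~\eqref{eq:rank} with equality, both for $d$ and for $d-1$. Since $p/\theta$ lies between these two integers, a convex combination of the two inequalities gives
\[
z(p)-z^*+\frac{p^2}{\theta(1-p)}\big(y(p)-y^*\big)\ge0 .
\]
Equivalently, $y(p)/(1-p)+\theta z(p)/p^2\ge\varphi(d,p)$. Integrating, and using Lemmas~\ref{lem:exp} and~\ref{lem:curve} and inequality~\eqref{eq:area}, we obtain~\eqref{eq:goal}.
\end{proof}

\subsection{Successive decoding}

We now return to arbitrary codes, and we may assume $D([n])=[K]$. We will say that a strand is \emph{activated} for a symbol when the decoder is ready to extract that symbol from it, whether or not the strand has been read. A strand can be activated for at most $\ell$ symbols, so activations are a limited resource.

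We first solve an idealized problem, in which a single symbol buys activations at price $\theta$ according to a fixed schedule. Let $m\in\N$ and $0\le p<1$. Define $W_m(p)$ as the infimum, over all finite sequences $p\le p_1\le\dots\le p_v<1$, of
\[
(1-p)^{-m}\Big(\int_p^1(1-x)^{d(x)-1}dx+\theta\sum_{i=1}^v(1-p_i)^{m+i-1}\Big),\qquad d(x)=m+|\{i:p_i\le x\}| .
\]

\begin{lemma}\label{lem:W}
The functions $W_m$ are bounded and continuously differentiable, $W_0(0)=\mL(\theta)$, and
\[
W_{m+1}\le W_m\le\theta+(1-p)W_{m+1},\qquad 1+(1-p)W_m'-mW_m\ge0 .
\]
\end{lemma}
\begin{proof}
For a fixed sequence, increasing $m$ by one multiplies the integrand by $(1-x)/(1-p)$ and the $i$-th summand by $(1-p_i)/(1-p)$. This gives the first inequality. The second follows by restricting to sequences with $p_1=p$.

For $m\ge1$, the expression in brackets equals
\[
\int_p^1\Big((1-x)^{d(x)-1}+\theta\sum_{i=m}^{d(x)-1}i(1-x)^{i-1}\Big)dx .
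\]
As in Lemma~\ref{lem:curve}, the integrand is minimized by $d(x)=\max(m,\lceil x/\theta\rceil)$, and this choice comes from an admissible sequence for almost all $x$. The minimum is continuous in $x$ and lies in $[0,(1-x)^{m-1}]$. Hence $(1-p)^mW_m$ has derivative at least $-(1-p)^{m-1}$, which is the last inequality. For $m=0$ it is optimal to take $p_1=p$. So $W_0=\theta+(1-p)W_1$, and the remaining statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}(ii)(c)]
We split the proof into three parts.

\emph{Decoding times.} A \emph{time} is either $\infty$ or a pair $(p,i)\in[0,1]\times\N$, and pairs are ordered lexicographically. We call $p$ the real part, identify $p$ with $(p,0)$, and write $(p,i)^+=(p,i+1)$ and $\infty^+=\infty$. The second coordinate counts decoding steps and only serves to break ties. For $B\subseteq[n]$ and $b\in B$, define recursively
\begin{align*}
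g_{jb}(B)&=\big(\min\{s<\infty: X_j\text{ is a function of }Y_b\text{ and }(X_i:\sigma_i(B-b)\le s)\}\big)^+,\\
\sigma_j(B)&=\min_{b\in B}\max\big(u_b,g_{jb}(B)\big),
\end{align*}
with $\min\emptyset=\infty$. Induction on $|B|$ gives the following properties.
\begin{itemize}
\item[(P1)] The real part of $\sigma_j(B)$ is the least $p$ with $j\in D(A(p)\cap B)$.
\item[(P2)] Decreasing a label or enlarging $B$ does not increase any of these times.
\item[(P3)] The time $g_{jb}(B)$ does not depend on $u_b$. Varying $u_b$ within $(p,1)$ changes neither which of the times have real part at most $p$, nor the values of those times.
\end{itemize}
Write $g_{jb}=g_{jb}([n])$, and let $t_j$ be the real part of $\sigma_j([n])$. By (P1) and Lemma~\ref{lem:exp}, we have $\E[\tau_j]=n\,\E[-\ln(1-t_j)]$.

\emph{Counting activations.} For each $j$, order the strands by $g_{jb}$, breaking ties by index. Call $b$ \emph{activated for $j$} if $g_{jb}<\infty$ and no strand $c$ preceding $b$ has $u_c\le g_{jb}$. Let $N_j$ be the number of such strands.

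If $b$ is activated for $j$, then $g_{jb}\le\sigma_j([n])\le\sigma_j([n]-b)$. So $X_j$ is a function of $Y_b$ and of symbols $X_i$ with $\sigma_i([n]-b)<\sigma_j([n]-b)$. We expand $\Inf(X_{[K]};Y_b)\le\ell$ by the chain rule, listing the symbols by increasing $\sigma_i([n]-b)$. Each such $j$ contributes $1$. Hence $\sum_jN_j\le n\ell$, and~\eqref{eq:goal} will follow from
\begin{equation}\label{eq:single}
\E[-\ln(1-t_j)+\theta N_j]\ge W_0(0)\qquad\text{for every }j .
\end{equation}

\emph{Proof of~\eqref{eq:single}.} Fix $j$ and drop it from the notation. Let $p_b$ be the real part of $g_b$, so that $u_b\ne p_b$ almost surely. Let $m_b$ be the number of strands preceding $b$, and let $m(p)$ be the number of activated strands with $p_b\le p$.

The activated strands form an initial segment of the order, and the symbol is decoded in one of two ways. Either the last activated strand $b$ has $u_b<p_b=t$, or all activated strands have $u_b>p_b$ and $t$ is the least of their labels. Let $\mathcal E$ be the second event. Following the value $W_{m(p)}(p)$ from time $0$ to time $t$, we obtain
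\begin{align}
-\ln(1-t)+\theta N-W_0(0)={}&\sum_{b\text{ activated}}\Big(\theta+\mathbf 1[u_b>p_b]\,W_{m_b+1}(p_b)-W_{m_b}(p_b)\Big)\label{eq:jumps}\\
&+\int_0^t\Big(\frac1{1-p}+W'_{m(p)}(p)\Big)dp-\mathbf 1_{\mathcal E}\,W_N(t).\label{eq:drift}
\end{align}

By (P3), on the event $t>p$, each of the $m(p)$ activated strands has its label in $[p,p+dp]$ with conditional probability $dp/(1-p)$. Therefore
\[
\E[\mathbf 1_{\mathcal E}W_N(t)]=\E\int_0^t\frac{m(p)}{1-p}W_{m(p)}(p)\,dp ,
\]
and line~\eqref{eq:drift} has nonnegative expectation by Lemma~\ref{lem:W}.

For the sum in~\eqref{eq:jumps}, fix $b$ and all labels except $u_b$. This determines $g_b$, which we may assume finite, and $p=p_b$. By (P3), the set of strands preceding $b$ is the same for all $u_b>p$. Let $m$ be its size. By (P2), this set can only be larger when $u_b<p$. So if $b$ is not activated for $u_b>p$, it is not activated for any value of $u_b$. Otherwise, since $W_{m_b}\le W_m$, the term of $b$ has conditional expectation at least
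\[
(1-p)\big(\theta+W_{m+1}(p)-W_m(p)\big)+p\min\big(0,\theta-W_m(p)\big).
\]
If $W_m(p)\le\theta$, this is nonnegative. If $W_m(p)>\theta$, it equals $\theta+(1-p)W_{m+1}(p)-W_m(p)$, which is nonnegative by Lemma~\ref{lem:W}. This proves~\eqref{eq:single}.
\end{proof}

\section{Discussion and Future Work}\label{sec:conclusion}

We determined the best random access expectation of arbitrary codes at high rate, and the whole rate trade-off under successive decoding. The same curve bounds every scalar linear code from below. The following questions remain open.
\begin{itemize}
\item We conjecture that $\tave\ge C(R)k$ for all codes at every rate. For $R<5/6$ we have proved this only in cases (b) and (c) of Theorem~\ref{thm:curve}. A counterexample would have to be outside the scalar linear class and would have to gain from joint decoding of strands.
\item When a whole information strand is requested, our results are lower bounds only. For scalar linear codes of rate $1/2$, the optimal asymptotic ratio now lies between $0.895$ and $0.946$.
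\item Layered codes with $M$ layers use strands of about $n^{M-1}/R$ symbols. It would be useful to know the shortest strand length with which $C(R)$ can be approached to a given accuracy, and how read errors change the curve.
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:cert}}\label{sec:app}

Put
\[
\rho=\frac rn\le\frac15,\qquad\theta=1-\rho,\qquad c=\frac{r(r-1)}{2(n-1)},\qquad\beta=\frac{n-2}{2n(n-1)} .
\]
For $0\le e\le n$ define
\[
v_e=\begin{cases}\theta+\beta(e+1)&\text{if }e\le r-1,\\ 1-c/e&\text{if }e\ge r,\end{cases}
\qquad\quad w_e=\theta+1-\frac cn-(H_n-H_e).
\]
We take
\[
U_e(0)=\max(v_e,w_e),\qquad U_e(1)=v_e,\qquad U_e(m)=\frac1m\quad(m\ge2),
\]
and $\pi_e=U_{e-1}(0)-\theta$ for $e\ge1$.

Direct computation gives $v_{r-1}=1-\frac{r}{2(n-1)}$ and $v_r=v_{r-1}+\frac1{2(n-1)}$. Hence $v_e$ and $w_e$ are nondecreasing in $e$, and $v_e\ge\theta\ge4/5$. It follows that the $\pi_e$ are nonnegative and nondecreasing, that each $U_e$ is nonincreasing, and that (C2) holds. Also, $U_n(0)=w_n$ has the required value.

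\emph{Condition} (C1). For $m\ge2$ it holds with equality. For $m=1$ it reads $ev_e-(e-1)v_{e-1}\le1$. This is an equality for $e\ge r$, and for $e<r$ the left side is $\theta+2\beta e\le\theta+e/n\le1$. In particular $v_e\le v_{e-1}+1/e$. Since $w_e=w_{e-1}+1/e$, the case $m=0$ follows.

\emph{Condition} (C3). For $m\ge2$ we have $U_e(m)-U_e(m+1)\le1/6<v_e-1/2$. So it suffices to prove
\begin{equation}\label{eq:AB}
v_e-\tfrac12\le\kappa_e\qquad\text{and}\qquad w_e-v_e\le\kappa_e .
\end{equation}

First let $1\le e\le r$. Then $H_n-H_e\ge\ln\frac{5e+1}{e+1}\ge\ln3>1$, so $w_{e-1}\le w_e<\theta\le v_{e-1}$. Thus $\pi_e=\beta e$ and $\kappa_e=\theta-\beta(n-e)$. We have
\[
v_e\le\theta+\beta(e+1)+\frac1{n(n-1)},\qquad\beta(n+1)+\frac1{n(n-1)}=\frac12 .
\]
This gives the first inequality in~\eqref{eq:AB}. The second follows, because $w_e-v_e<0<v_e-1/2$.

Now let $e>r$, and put $x=e/n$. Then $\pi_e=\max(\pi',\pi'')$, where
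\[
\pi'=\rho-\frac{c}{e-1},\qquad\pi''=1-\frac cn-(H_n-H_{e-1}).
\]
The second inequality in~\eqref{eq:AB} reads
\[
\frac{1-x}{x}\Big(\pi_e+\frac cn\Big)\le H_n-H_e .
\]
Since $H_n-H_e\ge1-x$, it is enough to have $\pi_e+c/n\le x$. This holds for $\pi'$ because $\rho\le x$, and for $\pi''$ because $H_n-H_{e-1}\ge1-x$.

The first inequality in~\eqref{eq:AB} reads
\begin{equation}\label{eq:last}
\frac{1-x}{x}\,\pi_e\le\frac12-\rho+\frac ce .
\end{equation}
For $\pi'$, clearing denominators turns it into $(e-r)(e-r-1)\ge0$, which is true. For $\pi''$ we use $H_n-H_{e-1}\ge\ln\frac{n+1}{e}\ge-\ln x+\frac1{n+1}$. It then suffices to show that
\begin{equation}\label{eq:final}
\psi(x):=\frac{(1+\ln x)(1-x)}{x}\le\frac12-\rho+\frac cn\cdot\frac{2-x}{x}+\frac{1-x}{(n+1)x}.
\end{equation}
If $x\ge3/4$, then $\psi(x)\le1-x\le1/4<1/2-\rho$. If $x<3/4$, we use $c/n\ge\rho^2/2-\rho/(2n)$. The right side of~\eqref{eq:final} is then at least
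\[
\frac12-\rho+\frac56\rho^2-\frac{5\rho}{6n}+\frac1{3(n+1)}\ge\frac12-\rho+\frac56\rho^2\ge\frac13 ,
\]
where both steps use $\rho\le1/5$. On the other hand, $\psi'(x)=-(x+\ln x)/x^2$. So $\psi$ is largest at the root $x_0$ of $x+\ln x$. We have $0.566<x_0<1$, and therefore
\[
\psi(x_0)=\frac{(1-x_0)^2}{x_0}<\frac{0.434^2}{0.566}<\frac13 .
\]
This proves~\eqref{eq:final}, hence~\eqref{eq:last} and the lemma. \qed

\end{document}
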